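\documentclass[reqno]{amsproc}
\usepackage{amssymb}
\usepackage{mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\DeclareMathOperator{\Sym}{Sym}
\newcommand*{\E}{\mathrm e}
\newcommand*{\cbb}{\mathbb C}
\newcommand*{\cc}{\mathcal C}
\newcommand*{\dd}{\mathcal D}
\newcommand*{\hh}{\mathcal H}
\newcommand*{\fscr}{\mathscr F}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
\newcommand*{\ogr}[1]{\boldsymbol B(#1)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Composition operators and unitarily invariant kernels]
{Composition operators on Hilbert spaces of entire functions
with arbitrary unitarily invariant kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
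Let $\varPhi$ be a nonconstant entire function with nonnegative Taylor
coefficients, and let $\varPhi(\hh)$ be the space with reproducing
kernel $\varPhi(\is{\xi}{\eta})$ on a complex Hilbert space $\hh$. The
bounded and the compact composition operators on $\varPhi(\hh)$ are
characterized, with no further assumption on $\varPhi$ or $\hh$, and
their norms are determined up to an absolute factor. The main step is to
show that the norm of a composition operator with an affine symbol is
comparable to the supremum of the norms of its restrictions to complex
lines. When the linear part of the symbol has norm one, the criterion
reduces to a resolvent estimate.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Denote by $\fscr$ the class of nonconstant entire functions
$\varPhi(z)=\sum_{n\ge0}a_nz^n$ with all $a_n\ge0$. For
$\varPhi\in\fscr$ and a complex Hilbert space $\hh\ne\{0\}$, let
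$\varPhi(\hh)$ be the Hilbert space of functions on $\hh$ with
reproducing kernel $\varPhi(\is{\xi}{\eta})$. We ask which holomorphic
mappings $\varphi\colon\hh\to\hh$ induce a bounded operator
$C_\varphi f=f\circ\varphi$ on $\varPhi(\hh)$.

For the Segal-Bargmann space $\exp(\cbb^d)$ the answer is due to
Carswell, MacCluer and Schuster \cite{CMS}. Le \cite{Le} and,
independently, J.~Stochel and J.~B.~Stochel \cite[Theorem 14.3]{SS}
extended it to every $\hh$. The operator $C_\varphi$ is bounded on
$\exp(\hh)$ exactly when $\varphi(\xi)=A\xi+b$, where $A$ is a linear
contraction and $b$ lies in the range of $(I-AA^*)^{1/2}$, and then
$\|C_\varphi\|^2=\exp(\|(I-AA^*)^{-1/2}b\|^2)$. For general $\varPhi$,
it is shown in \cite[Proposition 6.2 and Theorem 8.2]{SS} that
boundedness forces $\varphi$ to be affine, and the case $b=0$ is
settled. No boundedness criterion covering all affine symbols is given
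there unless $\varPhi=\exp$.

Other kernels have been treated class by class. In one variable, the
spaces of Chan and Shapiro \cite{CS} and related ones were considered by
Chac\'on, Chac\'on and Gim\'enez \cite{CCG}, by Doan and Khoi
\cite{DK}, and by Abanin and Abanina \cite{AA}; see also \cite{TK}. In
several variables, Doan, Khoi and Le \cite{DKL} found criteria for
boundedness and compactness whose form depends on the weight sequence.
That the symbol must be affine is now known for much more general spaces
(see Ishikawa \cite{Ish}). However, we know of no earlier necessary and
sufficient condition that covers every $\varPhi\in\fscr$, even for
$\hh=\cbb$.

Our aim is to give such a condition for all $\varPhi$ and all $\hh$. For
a bounded operator $A$, a vector $b$, a unit vector $u$ and integers
$k,l\ge0$, put
\begin{align}\label{sdef}
s_u(k,l)=\sum_{m=0}^{\min\{k,l\}}
\frac{\varPhi^{(k+l-m)}(\|b\|^2)}{m!\,(k-m)!\,(l-m)!}\,
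\|Au\|^{2m}\,|\is{Au}{b}|^{k+l-2m}.
\end{align}
Our main result, Theorem \ref{main}, states that $C_\varphi$ is bounded
if and only if $\varphi(\xi)=A\xi+b$ and
\begin{align*}
\kappa_0:=\sup_{\|u\|=1}\ \sup_{k\ge0}\
\sum_{l=0}^k\frac{s_u(k,l)^2}{a_l\,s_u(k,k)}<\infty .
\end{align*}
Moreover, $\kappa_0\le\|C_\varphi\|^2\le C\kappa_0$ with an absolute
constant $C$, and compactness is characterized by a vanishing version of
the same condition together with compactness of $A$. The coefficients
$a_n$ may oscillate or vanish in any way. We do not optimize $C$, and we
do not obtain an exact norm formula like the one for $\varPhi=\exp$.

The plan is as follows. Section \ref{s2} turns the problem into an
inequality for a quadratic form on symmetric tensors. In Section
\ref{s3} we restrict the form to one complex line, where total
positivity yields a testing condition with constant $4$ (Proposition
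\ref{line}). Sections \ref{s4}--\ref{s6} prove that lines determine the
norm of $C_\varphi$ up to a factor independent of $\varPhi$, $\varphi$
and $\dim\hh$ (Theorem \ref{slice}). The main theorem follows in Section
\ref{s7}, which also shows that testing on reproducing kernels and
monomials does not suffice (Example \ref{ex1}). In Section \ref{s8} we
prove that if $\|A\|=1$, then, for every $\varPhi\in\fscr$, boundedness
is equivalent to
\begin{align*}
\sup_{n\ge1}\ \frac{na_n\is{(I-\frac{n-1}{n}AA^*)^{-1}b}{b}}{a_{n-1}}
<\infty
\end{align*}
(Theorem \ref{normone}). For $\varPhi=\exp$ this is the range condition
of \cite{Le,SS}.

The only earlier result on composition operators that we use is
\cite[Proposition~6.2]{SS}: \emph{if $\varPhi\in\fscr$, $\varphi$ is
holomorphic and $f\circ\varphi\in\varPhi(\hh)$ for all
$f\in\varPhi(\hh)$, then $\varphi(\xi)=A\xi+b$ for some bounded linear
operator $A$ and some $b\in\hh$.}

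\section{Preliminaries}\label{s2}
Inner products are linear in the first variable, and $\ogr{\hh}$ is the
algebra of bounded operators on $\hh$. We write $X\lesssim Y$ if
$X\le CY$ with an \emph{absolute} constant $C$. We agree that $0^0=1$,
$0/0=0$ and $x/0=\infty$ for $x>0$. An operator which is not everywhere
defined and bounded has norm $\infty$. Unless stated otherwise,
$\varPhi(z)=\sum a_nz^n$ belongs to $\fscr$, $A\in\ogr{\hh}$, $b\in\hh$,
and $\varphi=A+b$ is the mapping $\xi\mapsto A\xi+b$.

Let $\Sym$ be the orthogonal projection of $\hh^{\otimes n}$ onto the
symmetric power $\hh^{\odot n}$. The space $\varPhi(\hh)$ consists of
the functions
\begin{align*}
f(\xi)=\sum_{n\ge0}\is{\xi^{\otimes n}}{f_n},\qquad
f_n\in\hh^{\odot n},\qquad
\|f\|^2=\sum_{n\ge0}\frac{\|f_n\|^2}{a_n}<\infty,
\end{align*}
since they form a Hilbert space with the required kernel (cf.\
\cite[Section 7]{SS}). Let $\varPi_N$ be the orthogonal projection onto
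the subspace where $f_n=0$ for $n<N$. For a unit vector $u$, define the
operator $C_{\varphi,u}$ from $\varPhi(\hh)$ to $\varPhi(\cbb)$ by
$(C_{\varphi,u}f)(z)=f(\varphi(zu))$.

For $k\le n$, define $T_{n,k}\colon\hh^{\odot k}\to\hh^{\odot n}$ by
\begin{align*}
T_{n,k}\zeta=\binom nk\Sym\big(A^{\otimes k}\zeta\otimes
b^{\otimes(n-k)}\big).
\end{align*}
Then $\varphi(\xi)^{\otimes n}=\sum_{k\le n}T_{n,k}\xi^{\otimes k}$ and
$\|T_{n,k}\|\le\binom nk\|A\|^k\|b\|^{n-k}$. Let $\dd_N$ be the space of
finitely supported sequences $h=(h_k)_{k\ge0}$ with
$h_k\in\hh^{\odot k}$ and $h_k=0$ for $k<N$. For a unit vector $u$ and a
finitely supported scalar sequence $\lambda$, put
$h^{u,\lambda}=(\lambda_ku^{\otimes k})_{k\ge0}$. Finally, set
\begin{gather*}
Q_n(h)=\Big\|\sum_{k\le n}T_{n,k}h_k\Big\|^2,\qquad
Q(h)=\sum_{n\ge0}a_nQ_n(h),\\
\varLambda_N=\sup_{h\in\dd_N}\frac{Q(h)}{\sum_ka_k\|h_k\|^2},\qquad
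\varLambda_N(u)=\sup_{\lambda\colon h^{u,\lambda}\in\dd_N}
\frac{Q(h^{u,\lambda})}{\sum_ka_k|\lambda_k|^2}.
\end{gather*}
The series defining $Q(h)$ converges because $\varPhi$ is entire.

\begin{lem}\label{dual}
We have $\varLambda_0=\|C_\varphi\|^2$ and
$\varLambda_0(u)=\|C_{\varphi,u}\|^2$. If
$C_\varphi\in\ogr{\varPhi(\hh)}$, then
$\varLambda_N=\|\varPi_NC_\varphi\|^2$ for all $N\ge0$.
\end{lem}

\begin{proof}
Let $f\in\varPhi(\hh)$. Since $\sum_n\|f_n\|r^n<\infty$ for every $r>0$,
absolute convergence gives
$f(\varphi(\xi))=\sum_k\is{\xi^{\otimes k}}{f^\varphi_k}$ with
$f^\varphi_k=\sum_{n\ge k}T_{n,k}^*f_n$. Consider the quotient
\begin{align*}
\frac{|\sum_k\is{h_k}{f_k^\varphi}|^2}{\sum_ka_k\|h_k\|^2}
=\frac{|\sum_n\is{\sum_{k\le n}T_{n,k}h_k}{f_n}|^2}{\sum_ka_k\|h_k\|^2}.
\end{align*}
Its supremum over $\|f\|\le1$ is $Q(h)/\sum_ka_k\|h_k\|^2$. Its supremum
over $h\in\dd_N$ is $\sum_{k\ge N}\|f_k^\varphi\|^2/a_k$, and over
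$h=h^{u,\lambda}$ with $u$ fixed it is
$\sum_k|\is{u^{\otimes k}}{f_k^\varphi}|^2/a_k$. Now interchange the
suprema.
\end{proof}

\section{Boundedness of $C_{A+b}$ along a line}\label{s3}
We start with a lemma on matrices. Splitting a nonnegative matrix into
triangular parts and estimating a product entrywise is the idea behind
the Senichkin-Vinogradov test (see, e.g., \cite{BW}).

\begin{lem}\label{tp}
Let $S$ be a finite positive semidefinite matrix with nonnegative
entries and positive diagonal, such that
\begin{align}\label{tp2}
S_{i,l}S_{k,k}\le S_{i,k}S_{k,l},\qquad i\le k\le l.
\end{align}
Put $\kappa=\max_k\sum_{i\le k}S_{i,k}^2/S_{k,k}$. Then
$\kappa\le\|S\|\le4\kappa$.
\end{lem}

\begin{proof}
The first inequality follows from $(S^2)_{k,k}\le\|S\|S_{k,k}$. Let $U$
be the upper triangular part of $S$, including the diagonal. For
$k\le l$, \eqref{tp2} gives
\begin{align*}
(U^*U)_{k,l}=\sum_{i\le k}S_{i,k}S_{i,l}
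\le S_{k,l}\sum_{i\le k}\frac{S_{i,k}^2}{S_{k,k}}\le\kappa S_{k,l}.
\end{align*}
By symmetry, $U^*U$ is entrywise at most $\kappa S$. Also, $S$ is
entrywise at most $U+U^*$. All entries are nonnegative, so
$\|S\|^2\le4\|U\|^2\le4\kappa\|S\|$.
\end{proof}

With $s_u$ as in \eqref{sdef}, put
\begin{align}\label{kdef}
\kappa_N(u)=\sup_{k\ge N}\sum_{l=N}^k\frac{s_u(k,l)^2}{a_l\,s_u(k,k)},
\qquad \kappa_N=\sup_{\|u\|=1}\kappa_N(u).
\end{align}

\begin{pro}\label{line}
For every unit vector $u$ and every $N\ge0$,
\begin{align*}
\kappa_N(u)\le\varLambda_N(u)\le4\kappa_N(u).
\end{align*}
\end{pro}

\begin{proof}
Multiplying $u$ by a unimodular scalar changes neither quantity, so we
may assume that $\is{Au}{b}\ge0$. Write $s=s_u$ and $\alpha=\|Au\|$, and
choose $\beta\in[0,\|b\|]$ with $\alpha\beta=\is{Au}{b}$. Taylor's
formula at $\|b\|^2$ gives
\begin{align}\label{gen}
\varPhi(\is{\varphi(zu)}{\varphi(\bar wu)})
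=\varPhi\big(\|b\|^2+\alpha^2zw+\alpha\beta(z+w)\big)
=\sum_{k,l}s(k,l)z^kw^l .
\end{align}
Hence $s(k,l)=\sum_na_n\is{T_{n,k}u^{\otimes k}}{T_{n,l}u^{\otimes l}}$,
so that $Q(h^{u,\lambda})=\sum_{k,l}s(k,l)\lambda_k\bar\lambda_l$. In
particular, $s$ is positive semidefinite.

The argument of $\varPhi$ in \eqref{gen} equals
$\|b\|^2-\beta^2+(\alpha z+\beta)(\alpha w+\beta)$. Expanding at
$\|b\|^2-\beta^2$ instead, we get $s(k,l)=\sum_nd_nt_{k,n}t_{l,n}$,
where
\begin{align*}
d_n=\frac{\varPhi^{(n)}(\|b\|^2-\beta^2)}{n!}\ge0,\qquad
t_{k,n}=\binom nk\alpha^k\beta^{n-k},
\end{align*}
and $t_{k,n}=0$ for $k>n$. If $k\le l$ and $n<n'$, then
$t_{k,n}t_{l,n'}\ge t_{k,n'}t_{l,n}$. Indeed, the right side vanishes
when $l>n$, and $\binom nl/\binom nk$ is nondecreasing in $n\ge l$. By
the Cauchy-Binet formula, for $i\le k\le l$ the difference
$s(i,k)s(k,l)-s(i,l)s(k,k)$ equals
\begin{align*}
\sum_{n<n'}d_nd_{n'}(t_{i,n}t_{k,n'}-t_{i,n'}t_{k,n})
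(t_{k,n}t_{l,n'}-t_{k,n'}t_{l,n})\ge0 .
\end{align*}
(This is the composition rule for totally positive kernels \cite{Kar}.)

If $a_k=0<s(k,k)$ for some $k\ge N$, then
$\kappa_N(u)=\varLambda_N(u)=\infty$. Otherwise, discard the indices
with $s(k,k)=0$, whose rows and columns vanish, and apply Lemma \ref{tp}
to the finite sections of $[s(k,l)/\sqrt{a_ka_l}\,]_{k,l\ge N}$.
\end{proof}

\section{A numerical range associated with $A+b$}\label{s4}
Choose a unit vector $\hat b$ with $b=\|b\|\hat b$, and let $P$ be the
orthogonal projection onto $\cbb\hat b$. Set $B_1=A^*PA$ and
$B_2=A^*(I-P)A$, and let $\varOmega\subseteq[0,\infty)^2$ be the closure
of
\begin{align*}
\{(\is{B_1u}{u},\is{B_2u}{u})\colon\|u\|=1\}.
\end{align*}
This set is compact, and it is convex by the Toeplitz-Hausdorff theorem
applied to $B_1+\mathrm iB_2$.

Define mutually orthogonal projections $P_{k,m}$, $0\le m\le k$, on
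$\hh^{\otimes k}$ by the identity
$(\alpha P+\beta(I-P))^{\otimes k}=\sum_m\alpha^{k-m}\beta^mP_{k,m}$.
The positive operators $B_{k,m}=(A^{\otimes k})^*P_{k,m}A^{\otimes k}$
satisfy
\begin{align}\label{pencil}
(\alpha B_1+\beta B_2)^{\otimes k}=\sum_{m=0}^k\alpha^{k-m}\beta^mB_{k,m}.
\end{align}
We shall replace tensors by finitely supported nonnegative arrays
$v(k,m)$, $0\le m\le k$. For $h\in\dd_0$, $\omega=(x,y)\in\varOmega$ and
a finitely supported sequence $\lambda\ge0$, put
\begin{align*}
v^h(k,m)=\is{B_{k,m}h_k}{h_k}^{1/2},\qquad
v^{\omega,\lambda}(k,m)=\lambda_k\Big[\binom kmx^{k-m}y^m\Big]^{1/2}.
\end{align*}
Let $c_n(k,m)=\binom nk\|b\|^{n-k}\binom km^{1/2}\binom nm^{-1/2}$ for
$0\le m\le k\le n$, and
\begin{align*}
\widetilde Q_n(v)=\sum_{m=0}^n\Big(\sum_{k=m}^nc_n(k,m)v(k,m)\Big)^2 .
\end{align*}
The functional $\widetilde Q_n^{1/2}$ is monotone and subadditive.

\begin{lem}\label{scalar}
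\begin{enumerate}
\item[(i)] $Q_n(h)\le\widetilde Q_n(v^h)$ for all $h\in\dd_0$ and $n\ge0$.
\item[(ii)] Suppose $\varLambda:=\sup_{\|u\|=1}\varLambda_N(u)<\infty$.
If $\omega\in\varOmega$, and $\lambda\ge0$ is finitely supported with
$\lambda_k=0$ for $k<N$, then
$\sum_na_n\widetilde Q_n(v^{\omega,\lambda})\le
\varLambda\sum_ka_k\lambda_k^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The map
$V_{k,m}\zeta=\binom km^{1/2}\Sym(\zeta\otimes\hat b^{\otimes(k-m)})$ is
an isometry of $(\{\hat b\}^\perp)^{\odot m}$ onto
$P_{k,m}\hh^{\odot k}$. Write
$P_{k,m}A^{\otimes k}h_k=V_{k,m}\zeta_{k,m}$. Then
$\|\zeta_{k,m}\|=v^h(k,m)$ and
$T_{n,k}h_k=\sum_mc_n(k,m)V_{n,m}\zeta_{k,m}$. Therefore
\begin{align}\label{exact}
Q_n(h)=\sum_{m=0}^n\Big\|\sum_{k=m}^nc_n(k,m)\zeta_{k,m}\Big\|^2,
\end{align}
which gives (i).

Let $\omega=(\is{B_1u}{u},\is{B_2u}{u})$ with $\|u\|=1$. We may assume
that $\is{Au}{\hat b}\ge0$. For $h=h^{u,\lambda}$ we have
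$\zeta_{k,m}=\lambda_k\binom km^{1/2}\is{Au}{\hat b}^{k-m}
((I-P)Au)^{\otimes m}$. For fixed $m$ these are nonnegative multiples of
one vector, so $Q_n(h^{u,\lambda})=\widetilde Q_n(v^{\omega,\lambda})$.
This proves (ii) on a dense subset of $\varOmega$, and Fatou's lemma
extends it to $\varOmega$.
\end{proof}

\emph{From here up to and including Lemma \ref{interior} we assume that
$B_1\ne0$ and $B_2\ne0$.} By convexity, $\varOmega$ then contains a point
with both coordinates positive. For $p\in(0,1)$ fix a point
$\omega_p=(x_p,y_p)$ at which $x^py^{1-p}$ attains its maximum on
$\varOmega$; thus $x_p,y_p>0$. For $p,r\in(0,1)$ put
\begin{gather*}
g(p)=\log(x_p^py_p^{1-p}),\qquad d_p(r)=g(r)-\log(x_p^ry_p^{1-r}),\\
J(p,r)=\frac{g(p)+g(r)}2-g\Big(\frac{p+r}2\Big).
\end{gather*}
The function $g$ is a supremum of affine functions. Hence $g$ and $d_p$
are convex, $d_p\ge0$, $d_p(p)=0$ and $J\ge0$. Moreover,
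\begin{align}\label{dJ}
d_c(p)+d_c(r)=2J(p,r)+2d_c\Big(\frac{p+r}2\Big),\qquad c,p,r\in(0,1).
\end{align}
We also record a consequence of $\log t\le t-1$:
\begin{align}\label{entropy}
\Big(\frac rp\Big)^r\Big(\frac{1-r}{1-p}\Big)^{1-r}
\le\exp\frac{(r-p)^2}{p(1-p)},\qquad p\in(0,1),\ r\in[0,1].
\end{align}

\begin{lem}\label{convex}
Let $p\in(0,1)$ and $(x,y)\in\varOmega$. Then
\begin{enumerate}
\item[(i)] $px/x_p+(1-p)y/y_p\le1$,
\item[(ii)] $(x/x_p)^r(y/y_p)^{1-r}\le\exp\frac{(r-p)^2}{p(1-p)}$ for
$r\in[0,1]$, and so $d_p(r)\le\frac{(r-p)^2}{p(1-p)}$ for $r\in(0,1)$,
\item[(iii)] the function $\sigma(p)=\frac{py_p}{(1-p)x_p}$ is
nondecreasing,
\item[(iv)] $J(p,r)+J(r,t)\le J(p,t)$ whenever $p\le r\le t<1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Differentiate $p\log x+(1-p)\log y$ at $\omega_p$ along the segment
towards $(x,y)$, which lies in $\varOmega$.

(ii) By (i) and the weighted arithmetic-geometric mean inequality,
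$(x/x_p)^r(y/y_p)^{1-r}$ is at most the left side of \eqref{entropy}.
For the second claim take $(x,y)=\omega_r$.

(iii) Let $p<r$, $\alpha=x_r/x_p$, $\beta=y_r/y_p$ and $t=\alpha/\beta$.
We must show that $p(1-r)t\le r(1-p)$, which is clear if $t\le1$. Two
applications of (i) give
\begin{align*}
\big(p\alpha+(1-p)\beta\big)\Big(\frac r\alpha+\frac{1-r}\beta\Big)\le1,
\end{align*}
that is, $p(1-r)(t-1)\le r(1-p)(t-1)/t$. This settles the case $t>1$.

(iv) The claim reads
$g(r)+g(\frac{p+t}2)\le g(\frac{p+r}2)+g(\frac{r+t}2)$. The two
arguments on the left lie between those on the right and have the same
sum, so the claim follows from convexity.
\end{proof}

\section{Tiles and cells}\label{s5}
Let $\varDelta$ be the set of integer pairs $(k,m)$ with $1\le m<k$. For
$(k,m)\in\varDelta$ we write
\begin{align*}
j=k-m,\qquad p=j/k,\qquad \mu=\min\{j,m\}.
\end{align*}
We cut $\varDelta$ into tiles whose width in $m$ is of order
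$\sqrt\mu$, the standard deviation of the binomial distribution with
parameters $k$ and $p$.

For $L\in\{2,4,8,\dots\}$, say that $k$ has \emph{level} $L$ if
$L^2/2\le k<2L^2$. Put $\vartheta(r)=\sqrt{2r}$ on $[0,\frac12]$ and
$\vartheta(r)=2-\sqrt{2(1-r)}$ on $[\frac12,1]$. If $(k,m)\in\varDelta$
and $k$ has level $L$, then $1<L\vartheta(p)<2L-1$. With each pair
$\tau=(L,i)$, where $1\le i\le2L-2$, we associate
\begin{align*}
I_\tau=\{r\colon i\le L\vartheta(r)<i+1\},\quad
\nu_\tau=\min\{i,2L-1-i\},\quad \delta_\tau=\lceil\nu_\tau/4\rceil .
\end{align*}
The \emph{tile} $\tau$ is the set of $(k,m)\in\varDelta$ such that $k$
has level $L$ and $p\in I_\tau$. The tiles partition $\varDelta$.

The interval $I_\tau$ has length $(2\nu_\tau+1)/(2L^2)$, and
$\nu_\tau^2\le2L^2\min\{r,1-r\}\le(\nu_\tau+1)^2$ on its closure. It
follows that
\begin{gather}
\frac{(r-r')^2}{r(1-r)}\le\frac9{L^2},\qquad r,r'\in\overline{I_\tau},
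\label{t1}\\
\frac{\nu_\tau^2}4\le\mu\le4\nu_\tau^2,\qquad
\frac{\sqrt\mu}8\le\delta_\tau\le\min\{\mu,2\sqrt\mu\},\qquad
(k,m)\in\tau. \label{t2}
\end{gather}
Let $\tau^*$ be the set of pairs $(k,m+t)$ with $(k,m)\in\tau$,
$t\in\mathbb Z$ and $|t|\le\delta_\tau$. By \eqref{t2}, such pairs
satisfy $0\le m+t\le k$.

\begin{lem}\label{count}
\begin{enumerate}
\item[(i)] A pair $(k,m')$ belongs to $\tau^*$ for at most $16$ tiles
$\tau$.
\item[(ii)] For all integers $m,j_0\ge1$, with empty maxima read as $0$,
\begin{align*}
\sum_\tau\ \max_{j\colon(j+m,m)\in\tau}
\exp\Big(-\frac{\delta_\tau}2\Big|\log\frac j{j_0}\Big|\Big)\lesssim1.
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
(i) The level $L$ is determined by $k$. Let $p'=(k-m')/k$ and
$\nu=\nu_\tau$. If $(k,m')\in\tau^*$, then $2L^2|p'-p|\le4\nu$ for some
$p\in I_\tau$. When $i<L$ this gives
$\nu^2-4\nu\le2L^2p'\le(\nu+1)^2+4\nu$, whence
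$\nu-4\le L\sqrt{2p'}\le\nu+3$. So there are at most $8$ such tiles. The
case $i\ge L$ is the same with $1-p'$ in place of $p'$.

(ii) Put $\chi(x)=\int_1^x\sqrt{\min\{t,m\}}\,dt/t$. We first show that,
for each integer $s\ge0$, the pairs $(j+m,m)$ with $s\le\chi(j)<s+1$
meet at most $8$ tiles. Let $j_1$ and $j_2$ be the least and the
greatest such $j$, and put $\mu_1=\min\{j_1,m\}$ and $k_1=j_1+m$. Then
$\log(j_2/j_1)\le\mu_1^{-1/2}\le1$. Hence $j_2+m\le\E k_1$, so at most
two levels occur, each with $L^2\le2\E k_1$. For $x\in[j_1,j_2]$ and
$r=x/(x+m)$,
\begin{align*}
x\frac{d}{dx}\vartheta(r)=\frac{r(1-r)}{\sqrt{2\min\{r,1-r\}}}
\le\sqrt{\frac{\min\{r,1-r\}}2}\le\sqrt{\frac{\E\mu_1}{2k_1}} .
\end{align*}
Thus $L\vartheta(r)$ varies by at most $\E<3$ on $[j_1,j_2]$, and at
most $4$ tiles of each level occur.

Next, for every $j\ge1$,
\begin{align*}
\sqrt{\min\{j,m\}}\,\Big|\log\frac j{j_0}\Big|
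\ge\frac12\min\{|\chi(j)-\chi(j_0)|,\chi(j)\}.
\end{align*}
Indeed, if $j\ge m$ or $j\ge j_0/4$, then $\min\{t,m\}\le4\min\{j,m\}$
for all $t$ between $j$ and $j_0$. Otherwise the left side is at least
$\sqrt j\ge\chi(j)/2$. By \eqref{t2}, the term of $\tau$ in our sum is
therefore at most $\E^{-|\chi(j)-\chi(j_0)|/32}+\E^{-\chi(j)/32}$, where
$j$ realizes the maximum. Each interval $[s,s+1)$ contains this value
$\chi(j)$ for at most $8$ tiles. Summing over $s$ proves (ii).
\end{proof}

Tiles do not depend on $\varphi$. We now group them in a way that does.
Fix $L$. Call a run of consecutive tiles of level $L$ \emph{admissible}
if the endpoints $r,r'$ of the union of their intervals satisfy
$J(r,r')\le9/L^2$. A single tile is admissible, by \eqref{dJ} with $c$
the midpoint, Lemma \ref{convex}(ii) and \eqref{t1}. Starting with
$(L,1)$, take the longest admissible run, then the longest one starting
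with the next tile, and so on. These runs are the \emph{cells} of level
$L$. For a cell $\cc$ with endpoints $r,r'$, put
$\omega_\cc=(x_\cc,y_\cc)=\omega_{(r+r')/2}$.

\begin{lem}\label{cells}
\begin{enumerate}
\item[(i)] If $(k,m)\in\tau\in\cc$, then
$x_\cc^jy_\cc^m\ge\E^{-36}x_p^jy_p^m$.
\item[(ii)] Let $k$ have level $L$, and let $\tau$ and $\tau'$ belong to
the $i$-th and the $i'$-th cell of level $L$. Then
$kJ(r,r')\ge|i-i'|-2$ for all $r\in I_\tau$ and $r'\in I_{\tau'}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $c$ be the midpoint of the endpoints $r,r'$ of $\cc$. By
convexity and \eqref{dJ}, $d_c(p)\le d_c(r)+d_c(r')\le18/L^2$. Hence
$kd_c(p)\le36$, which is the claim.

(ii) By Lemma \ref{convex}(iv), $J$ is superadditive, and hence
monotone, as a function of an interval. By maximality, it exceeds
$9/L^2\ge2/k$ on the union of any two consecutive cells. At least
$(|i-i'|-2)/2$ disjoint pairs of consecutive cells lie between $r$ and
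$r'$.
\end{proof}

Thus one point of $\varOmega$ is nearly optimal on a whole cell. The
next lemma says that different cells are almost orthogonal. For
$h\in\dd_0$ and $(k,m)\in\varDelta$ put
\begin{align}\label{lam}
\begin{gathered}
W(k,m)=\binom kmx_p^jy_p^m,\qquad w(k,m)=\frac{v^h(k,m)}{W(k,m)^{1/2}},\\
\lambda_k^\cc=\max_{\tau\in\cc}\Big(\frac1{\nu_\tau}
\sum_{m\colon(k,m)\in\tau}w(k,m)^2\Big)^{1/2}.
\end{gathered}
\end{align}
In particular, $\lambda_k^\cc=0$ unless $k$ and $\cc$ have the same
level.

\begin{lem}\label{orth}
For every $k$, we have $\sum_\cc(\lambda_k^\cc)^2\lesssim\|h_k\|^2$.
\end{lem}

\begin{proof}
We may assume that $k\ge2$. Let $L$ be the level of $k$. For a tile
$\tau$ of level $L$ put
\begin{align*}
Z_\tau=\frac1{\nu_\tau}\sum_{m\colon(k,m)\in\tau}\frac{B_{k,m}}{W(k,m)}.
\end{align*}
We claim that if $\tau$ and $\tau'$ belong to the $i$-th and the $i'$-th
cell, then
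\begin{align}\label{decay}
\|Z_\tau^{1/2}Z_{\tau'}^{1/2}\|\lesssim\E^{-|i-i'|}.
\end{align}
Assume that both operators are nonzero. Pick $r\in I_\tau$ and
$r'\in I_{\tau'}$, and set $c=(r+r')/2$ and
\begin{align*}
G=\frac r{x_c}B_1+\frac{1-r}{y_c}B_2,\qquad
G'=\frac{r'}{x_c}B_1+\frac{1-r'}{y_c}B_2 .
\end{align*}
Lemma \ref{convex}(i) gives $G+G'\le2I$. This implies that
$\|G^{1/2}G'^{1/2}\|\le1$, a case of the operator arithmetic-geometric
mean inequality \cite{BK}. Indeed, the column $V$ with entries $G^{1/2}$
and $G'^{1/2}$ satisfies $0\le VV^*\le2I$, and $G^{1/2}G'^{1/2}$ is an
entry of the contraction $VV^*-I$.

For $(k,m)\in\tau$, the estimates \eqref{entropy} and \eqref{t1},
Stirling's formula and \eqref{t2} yield
\begin{align*}
\binom kmr^j(1-r)^m\ge\E^{-18}\binom kmp^j(1-p)^m
\gtrsim\sqrt{\frac k{jm}}\gtrsim\frac1{\nu_\tau}.
\end{align*}
Consequently,
\begin{align*}
\frac1{\nu_\tau W(k,m)}\lesssim r^j(1-r)^m\E^{-kg(p)}
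=\Big(\frac r{x_c}\Big)^j\Big(\frac{1-r}{y_c}\Big)^m\E^{-kd_c(p)}.
\end{align*}
By \eqref{pencil}, there is $p\in I_\tau$ with
$Z_\tau\lesssim\E^{-kd_c(p)}G^{\otimes k}$. Likewise, there is
$p'\in I_{\tau'}$ with $Z_{\tau'}\lesssim\E^{-kd_c(p')}G'^{\otimes k}$.
The quantity $\|X^{1/2}Y^{1/2}\|$ is monotone in each of the positive
operators $X$ and $Y$. Hence, by \eqref{dJ},
\begin{align*}
\|Z_\tau^{1/2}Z_{\tau'}^{1/2}\|
\lesssim\E^{-k(d_c(p)+d_c(p'))/2}\|G^{1/2}G'^{1/2}\|^k\le\E^{-kJ(p,p')}.
\end{align*}
Now \eqref{decay} follows from Lemma \ref{cells}(ii).

In the $i$-th cell choose a tile $\tau_i$ realizing the maximum in
\eqref{lam}. Then
$\sum_\cc(\lambda_k^\cc)^2=\sum_i\is{Z_{\tau_i}h_k}{h_k}$. The norm of
$\sum_iZ_{\tau_i}$ equals that of the operator matrix
$[Z_{\tau_i}^{1/2}Z_{\tau_{i'}}^{1/2}]_{i,i'}$, which is $\lesssim1$ by
\eqref{decay}.
\end{proof}

\section{Reduction to lines}\label{s6}
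Fix $n\ge0$. For $\omega=(x,y)\in\varOmega$ and $0\le m\le k\le n$, put
\begin{align}\label{Fdef}
F_\omega(k,m)=c_n(k,m)^2\binom kmx^{k-m}y^m
=\gamma_k\,\frac{(n-m)!}{m!\,(k-m)!^2}\,x^{k-m}y^m,
\end{align}
where $\gamma_k\ge0$ depends on neither $m$ nor $\omega$. For all other
pairs let $F_\omega(k,m)=0$. Thus
\begin{align}\label{QF}
\widetilde Q_n(v^{\omega,\lambda})
=\sum_{k,l}\lambda_k\lambda_l\sum_m
\big(F_\omega(k,m)F_\omega(l,m)\big)^{1/2}.
\end{align}
For $(k,m)\in\varDelta$ with $k\le n$, put
\begin{align*}
F(k,m)=F_{\omega_p}(k,m),\qquad R(k,m)=\frac{j\,\sigma(p)}{n-m}.
\end{align*}

\begin{lem}\label{shift}
If $(k,m)\in\tau\in\cc$, $k\le n$, and $t$ is an integer with
$|t|\le\delta_\tau$, then
\begin{align*}
R(k,m)^tF(k,m)\lesssim F_{\omega_\cc}(k,m+t).
\end{align*}
\end{lem}

\begin{proof}
For integers $q\ge1$ and $|t|\le q$,
\begin{align}\label{fact}
q^t\le\frac{(q+t)!}{q!}\le q^t\E^{t^2/q}.
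\end{align}
The left inequality is obvious, and for $t\ge0$ the right one follows
from $1+x\le\E^x$. For $t=-s<0$ it follows from
$-\sum_{i=0}^{s-1}\log(1-i/q)\le-\int_0^s\log(1-x/q)\,dx\le s^2/q$.

By \eqref{t2}, $|t|\le\mu\le n-m$ and $t^2\le4\mu$. So \eqref{fact}
gives
\begin{align}\label{sh1}
\frac{(n-m-t)!}{(n-m)!}\cdot\frac{m!}{(m+t)!}\cdot\frac{j!^2}{(j-t)!^2}
\ge\E^{-12}\Big(\frac{j^2}{m(n-m)}\Big)^t .
\end{align}
Let $\alpha=x_\cc/x_p$ and $\beta=y_\cc/y_p$. Lemma \ref{cells}(i) says
that $\alpha^j\beta^m\ge\E^{-36}$. Lemma \ref{convex}(ii) with
$r=(j+t)/k$ gives $\alpha^{j+t}\beta^{m-t}\le\exp(t^2k/(jm))\le\E^8$.
Hence $\alpha^{j-t}\beta^{m+t}\ge\E^{-80}$, that is,
\begin{align}\label{sh2}
x_\cc^{j-t}y_\cc^{m+t}\ge\E^{-80}x_p^jy_p^m(y_p/x_p)^t .
\end{align}
Multiply \eqref{sh1} by \eqref{sh2}, and use \eqref{Fdef} and
$\sigma(p)=jy_p/(mx_p)$.
\end{proof}

When $R$ is far from $1$, shifting $m$ in the right direction gains a
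large factor. In the next proof this gain pays for separating the tiles.

\begin{lem}\label{interior}
Let $h\in\dd_0$, and let $v$ equal $v^h$ on $\varDelta$ and $0$
elsewhere. Then, for every $n\ge0$,
\begin{align*}
\widetilde Q_n(v)\lesssim\sum_\cc\widetilde Q_n(v^{\omega_\cc,\lambda^\cc}).
\end{align*}
\end{lem}

\begin{proof}
Split $\{(k,m)\in\varDelta\colon k\le n\}$ into the set $\varDelta_+$
where $R\ge1$ and the set $\varDelta_-$ where $R<1$. On both sets
$c_nv=F^{1/2}w$, so $\widetilde Q_n(v)\le2\varSigma_++2\varSigma_-$,
where
\begin{align*}
\varSigma_\pm=\sum_m\Big(\sum_{k\colon(k,m)\in\varDelta_\pm}
F(k,m)^{1/2}w(k,m)\Big)^2 .
\end{align*}
Fix the sign and write $\tau_\pm=\tau\cap\varDelta_\pm$.

{\sc Step 1.} \emph{Separating the tiles.} For $(k,m)\in\tau_\pm$ put
\begin{align*}
H(k,m)=F(k,m)\exp\Big(\frac{\delta_\tau}2|\log R(k,m)|\Big).
\end{align*}
Fix $m$ such that $(j+m,m)\in\varDelta_\pm$ for some $j$. Let $j_0$ be
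the least such $j$ for the sign $+$, and the greatest one for the sign
$-$. By Lemma \ref{convex}(iii), $R(j+m,m)/j$ is nondecreasing in $j$.
Hence $|\log R(j+m,m)|\ge|\log(j/j_0)|$ whenever
$(j+m,m)\in\varDelta_\pm$. The Cauchy-Schwarz inequality in the variable
$\tau$ and Lemma \ref{count}(ii) now give
\begin{align}\label{step1}
\varSigma_\pm\lesssim\sum_\tau\sum_m
\Big(\sum_{k\colon(k,m)\in\tau_\pm}H(k,m)^{1/2}w(k,m)\Big)^2 .
\end{align}

{\sc Step 2.} \emph{One tile.} Fix $\tau\in\cc$ and $k,l$. Let $M$ be
the set of $m$ such that both $(k,m)$ and $(l,m)$ lie in $\tau_\pm$. If
$m\in M$ and $t$ is an integer in $[\delta_\tau/2,\delta_\tau]$, then
Lemma \ref{shift} gives
\begin{align*}
H(k,m)\lesssim F_{\omega_\cc}(k,m\pm t),\qquad
H(l,m)\lesssim F_{\omega_\cc}(l,m\pm t).
\end{align*}
There are at least $\nu_\tau/8$ such integers $t$. Averaging over them,
we get
\begin{align*}
\big(H(k,m)H(l,m)\big)^{1/2}\lesssim\frac1{\nu_\tau}
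\sum_{m'\colon(k,m')\in\tau^*}
\big(F_{\omega_\cc}(k,m')F_{\omega_\cc}(l,m')\big)^{1/2},\qquad m\in M.
\end{align*}
The right side does not depend on $m$. Moreover,
$\sum_{m\in M}w(k,m)w(l,m)\le\nu_\tau\lambda_k^\cc\lambda_l^\cc$ by
\eqref{lam} and the Cauchy-Schwarz inequality.

{\sc Step 3.} \emph{Summation.} Expanding the square in \eqref{step1}
and using Step 2, we obtain
\begin{align*}
\varSigma_\pm\lesssim\sum_\cc\sum_{k,l}\lambda_k^\cc\lambda_l^\cc
\sum_{\tau\in\cc}\ \sum_{m'\colon(k,m')\in\tau^*}
\big(F_{\omega_\cc}(k,m')F_{\omega_\cc}(l,m')\big)^{1/2}.
\end{align*}
Lemma \ref{count}(i) and \eqref{QF} complete the proof.
\end{proof}

We now drop the assumption that $B_1$ and $B_2$ are nonzero.

\begin{thm}\label{slice}
There is an absolute constant $C_0$ such that, for all $\varPhi\in\fscr$,
all $\hh$, all $\varphi=A+b$ and all $N\ge0$,
\begin{align*}
\sup_{\|u\|=1}\varLambda_N(u)\le\varLambda_N
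\le C_0\sup_{\|u\|=1}\varLambda_N(u).
\end{align*}
In particular,
\begin{align*}
\sup_{\|u\|=1}\|C_{\varphi,u}\|^2\le\|C_\varphi\|^2
\le C_0\sup_{\|u\|=1}\|C_{\varphi,u}\|^2 .
\end{align*}
\end{thm}

\begin{proof}
Only the upper bound needs proof, and we may assume that
$\varLambda=\sup_u\varLambda_N(u)$ is finite. Let $h\in\dd_N$ and
$\lambda_k=\|h_k\|$. Choose $\omega'\in\varOmega$ with first coordinate
$\|B_1\|$ and $\omega''\in\varOmega$ with second coordinate $\|B_2\|$.
Since $B_{k,0}=B_1^{\otimes k}$ and $B_{k,k}=B_2^{\otimes k}$, we have
\begin{align*}
v^h\le v^{\omega',\lambda}+v^{\omega'',\lambda}+v,
\end{align*}
where $v$ equals $v^h$ on $\varDelta$ and $0$ elsewhere. If $B_1=0$ or
$B_2=0$, then $v=0$ by \eqref{pencil}, and the sums over $\cc$ below are
to be omitted. Lemmata \ref{scalar}(i) and \ref{interior} give
\begin{align*}
Q_n(h)\lesssim\widetilde Q_n(v^{\omega',\lambda})
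+\widetilde Q_n(v^{\omega'',\lambda})
+\sum_\cc\widetilde Q_n(v^{\omega_\cc,\lambda^\cc}),\qquad n\ge0 .
\end{align*}
The points and the sequences on the right do not depend on $n$, and the
sequences vanish wherever $h$ does. Multiply by $a_n$ and sum over $n$.
By Lemmata \ref{scalar}(ii) and \ref{orth},
\begin{align*}
Q(h)\lesssim\varLambda\sum_ka_k\Big(2\|h_k\|^2+
\sum_\cc(\lambda_k^\cc)^2\Big)\lesssim\varLambda\sum_ka_k\|h_k\|^2 .
\end{align*}
The last assertion of the theorem follows from Lemma \ref{dual}.
\end{proof}

\section{Boundedness and compactness of $C_\varphi$ in
$\varPhi(\hh)$}\label{s7}
We can now prove the main result. Recall that $\kappa_N$ is defined by
\eqref{sdef} and \eqref{kdef}.

\begin{thm}\label{main}
Let $\varPhi\in\fscr$, let $\hh$ be a nonzero complex Hilbert space, and
let $\varphi\colon\hh\to\hh$ be holomorphic. Then the following
conditions are equivalent{\em:}
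\begin{enumerate}
\item[(i)] $C_\varphi\in\ogr{\varPhi(\hh)}$,
\item[(ii)] $\varphi=A+b$ with $A\in\ogr{\hh}$ and $b\in\hh$, and
$\sup_{\|u\|=1}\|C_{\varphi,u}\|<\infty$,
\item[(iii)] $\varphi=A+b$ with $A\in\ogr{\hh}$ and $b\in\hh$, and
$\kappa_0<\infty$.
\end{enumerate}
Moreover, if they hold, then
\begin{align*}
\kappa_0\le\|C_\varphi\|^2\le C\kappa_0,
\end{align*}
where $C$ is an absolute constant {\em(}one can take $C=4$ if
$\dim\hh=1${\em)}, and $C_\varphi$ is compact if and only if $A$ is
compact and $\lim_{N\to\infty}\kappa_N=0$.
\end{thm}

\begin{proof}
By \cite[Proposition 6.2]{SS} we may assume that $\varphi=A+b$.
Proposition \ref{line} and Theorem \ref{slice} give
\begin{align}\label{tails}
\kappa_N\le\varLambda_N\le4C_0\kappa_N,\qquad N\ge0 .
\end{align}
Together with Lemma \ref{dual} and Theorem \ref{slice}, this proves the
equivalences and the norm estimate. If $\dim\hh=1$, then
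$\varLambda_N=\varLambda_N(u)$, so the factor $C_0$ is not needed.

Assume that $C_\varphi$ is bounded. Since $\varPi_N\to0$ strongly,
$C_\varphi$ is compact if and only if $\|\varPi_NC_\varphi\|\to0$ and
all the operators $D_k=(\varPi_k-\varPi_{k+1})C_\varphi$ are compact. By
Lemma \ref{dual} and \eqref{tails}, the first condition means that
$\kappa_N\to0$.

The operator $D_0$ has rank at most one, and $D_k=0$ if $a_k=0$. Let
$k\ge1$ and $a_k>0$; at least one such $k$ exists. By the formula for
$f_k^\varphi$ in the proof of Lemma \ref{dual}, $D_k$ is compact if and
only if the operator
$\hh^{\odot k}\ni\zeta\mapsto(\sqrt{a_n}\,T_{n,k}\zeta)_{n\ge k}$ is
compact. We have
\begin{align*}
a_k\|A^{\otimes k}\zeta\|^2\le\sum_{n\ge k}a_n\|T_{n,k}\zeta\|^2
\le\|A^{\otimes k}\zeta\|^2\sum_{n\ge k}a_n\binom nk^2\|b\|^{2(n-k)},
\end{align*}
so this happens exactly when $A^{\otimes k}$ is compact on
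$\hh^{\odot k}$. That is the case if $A$ is compact. Conversely, it
implies that $A$ is compact, because $u_i\to0$ weakly implies
$u_i^{\otimes k}\to0$ weakly.
\end{proof}

On $\exp(\hh)$, boundedness of $C_\varphi$ is detected by the action of
the adjoint on reproducing kernels \cite{Le}. For general $\varPhi$ this
fails, even if one also tests all rows and columns of the matrix of
$C_\varphi$.

\begin{exa}\label{ex1}
Let $\hh=\cbb$ and $\varphi(z)=(z+1)/2$. Put $\varepsilon_n=1/(10^d)!$,
where $d$ is the least positive integer with $n<10^d$. Let
$a_n=\varepsilon_n$ for odd $n$ and $a_n=\varepsilon_n/\sqrt{n+1}$ for
even $n$. Then $0<a_n\le1/n!$, so $\varPhi\in\fscr$. Since
$|\varphi(z)|\le\max\{1,|z|\}$, the quotient
$\varPhi(|\varphi(z)|^2)/\varPhi(|z|^2)$ is bounded.

In the orthonormal basis $\{\sqrt{a_n}z^n\}$, the nonzero entries of the
matrix of $C_\varphi$ are $t_{k,n}=\binom nk2^{-n}\sqrt{a_n/a_k}$,
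$k\le n$. As $a_n/a_k\le\sqrt{k+1}$ and
$\binom nk2^{-n}\le1/\sqrt{n+1}$, we get $t_{k,n}^2\le\binom nk2^{-n}$.
Thus all rows and columns have $\ell^2$-norm at most $\sqrt2$.

Nevertheless $C_\varphi$ is unbounded. Let $N$ be a power of $10$, so
that $\varepsilon_n$ is constant on $[N,8N]$. Keeping only odd $n\ge4N$
and even $k$, we find that
\begin{align*}
\sum_{N\le k\le n\le8N}t_{k,n}\ge N^{1/4}\cdot2N\Big(\frac12-o(1)\Big),
\qquad N\to\infty .
\end{align*}
The left side is at most $(7N+1)\|C_\varphi\|$, so
$\|C_\varphi\|=\infty$. On the same space, $z/2+b$ induces a bounded
operator whenever $|b|<1/2$, because the entries of its matrix are
absolutely summable. So boundedness may depend on the length of $b$,
which never happens for $\varPhi=\exp$.
\end{exa}

\begin{exa}
The constant $C_0$ in Theorem \ref{slice} cannot be $1$. Take
$\hh=\cbb^2$, $A=\operatorname{diag}(3^{-1/4},1)$, $b=(1,0)$ and
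$\varPhi(z)=1+z+\varepsilon z^2+z^3$. By \eqref{exact},
$T_{3,2}^*T_{3,2}=3P_{2,0}+2\sqrt3P_{2,1}+3P_{2,2}$ on $\hh^{\odot2}$.
Hence, as $\varepsilon\downarrow0$,
\begin{align*}
\varepsilon\varLambda_0\to\|T_{3,2}\|^2=2\sqrt3,\qquad
\varepsilon\sup_{\|u\|=1}\varLambda_0(u)\to
\sup_{\|u\|=1}\|T_{3,2}u^{\otimes2}\|^2=\frac32+\sqrt3<2\sqrt3 .
\end{align*}
\end{exa}

\section{Boundedness of $C_{A+b}$ when $\|A\|=1$}\label{s8}
If $C_\varphi$ is bounded, then
\begin{align}\label{diag}
a_k\|Au\|^{2k}\le s_u(k,k)\le\|C_\varphi\|^2a_k,\qquad
\|u\|=1,\ k\ge0,
\end{align}
by \eqref{sdef} and Theorem \ref{main}. So $\|A\|\le1$ unless $\varPhi$
is a polynomial. At the endpoint $\|A\|=1$ the criterion simplifies,
still with no restriction on $\varPhi$. For a contraction $A$ put
\begin{align*}
\rho_n=\Big\langle\Big(I-\frac{n-1}nAA^*\Big)^{-1}b,b\Big\rangle,\qquad
M(A,b)=\sup_{n\ge1}\frac{na_n\rho_n}{a_{n-1}} .
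\end{align*}
The sequence $(\rho_n)_{n\ge1}$ is nondecreasing and $\rho_1=\|b\|^2$.
The sufficiency proof below uses, degree by degree, the quadratic
inequality on which the case $\varPhi=\exp$ rests in \cite{Le,SS}.

\begin{thm}\label{normone}
Let $\varPhi\in\fscr$ and $\varphi=A+b$ with $\|A\|=1$. Then
$C_\varphi\in\ogr{\varPhi(\hh)}$ if and only if $M:=M(A,b)<\infty$.
Moreover,
\begin{align*}
\E^{-1}M\le\|C_\varphi\|^2\le2\E^{2M+1},
\end{align*}
and the upper bound holds for every contraction $A$.
\end{thm}

\begin{proof}
Suppose that $\|A\|\le1$ and $M<\infty$. If $b=0$, then
$\varLambda_0\le1$, so let $b\ne0$. Fix $k\ge0$ and put
$\theta=k/(k+1)$ and $\rho=\rho_{k+1}$. By the Cauchy-Schwarz
inequality, $|\is{\xi}{b}|^2\le\rho\is{(I-\theta AA^*)\xi}{\xi}$ for all
$\xi\in\hh$. This says that $VV^*\le I$ for the operator
\begin{align*}
V\colon\hh\oplus\cbb\to\hh,\qquad
V(\xi\oplus z)=\theta^{1/2}A\xi+\rho^{-1/2}zb .
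\end{align*}
Let $n=k+i$ and $\zeta\in\hh^{\odot k}$. The tensor
$\Sym(\zeta\otimes(0\oplus1)^{\otimes i})$ has squared norm
$\|\zeta\|^2/\binom nk$, and $V^{\otimes n}$ maps it to
$\theta^{k/2}\rho^{-i/2}\binom nk^{-1}T_{n,k}\zeta$. Since
$\theta^k\ge\E^{-1}$, we get
\begin{align*}
a_n\|T_{n,k}\|^2\le\E\,a_n\binom nk\rho_{k+1}^i
\le\frac{\E\,a_n}{i!}\prod_{l=k+1}^nl\rho_l\le\frac{\E M^i}{i!}\,a_k .
\end{align*}
Summing over the diagonals $n-k=i$ by Minkowski's inequality, and then
using the Cauchy-Schwarz inequality with weights $2^{-i}$, we obtain
\begin{align*}
\varLambda_0\le\E\Big(\sum_{i\ge0}\sqrt{M^i/i!}\Big)^2\le2\E^{2M+1}.
\end{align*}

Conversely, suppose that $\|A\|=1$ and $C_\varphi$ is bounded. Fix
$k\ge0$. The terms $m=k$ and (if $k\ge1$) $m=k-1$ of \eqref{sdef} show
that
\begin{align*}
s_u(k,k)\ge(k+1)a_{k+1}\|Au\|^{2k}\big(\|b\|^2+k|\is{Au}{b}|^2\big).
\end{align*}
Let $\varOmega'$ be the closure of
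$\{(1-\|Au\|^2,|\is{Au}{b}|^2)\colon\|u\|=1\}$. It is an affine image of
$\varOmega$, hence convex, and it contains a point $(0,x_0)$ with
$x_0\ge0$. By \eqref{diag},
\begin{align}\label{low}
(k+1)a_{k+1}(1-d)^k(\|b\|^2+kx)\le\|C_\varphi\|^2a_k,\qquad
(d,x)\in\varOmega'.
\end{align}
Given $(d,x)\in\varOmega'$, apply \eqref{low} to $t(d,x)+(1-t)(0,x_0)$
with $t=1/(1+kd)$. Since $td\le1/(k+1)$, this gives
\begin{align*}
(k+1)a_{k+1}\Big(\|b\|^2+\frac{kx}{1+kd}\Big)\le\E\|C_\varphi\|^2a_k .
\end{align*}
On the other hand, with $\theta=k/(k+1)$,
\begin{align*}
\rho_{k+1}-\|b\|^2=\theta\is{(I-\theta A^*A)^{-1}A^*b}{A^*b}
=\sup_{\|u\|=1}\frac{\theta|\is{Au}{b}|^2}{1-\theta\|Au\|^2}
=\sup_{(d,x)\in\varOmega'}\frac{kx}{1+kd}.
\end{align*}
Hence $M\le\E\|C_\varphi\|^2$.
\end{proof}

For $\hh=\cbb$, $A=1$ and $b\ne0$, the condition reads
$\sup_nn^2a_n/a_{n-1}<\infty$, the condition for boundedness of
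differentiation used in \cite{CS}.

We end by specializing to regular coefficients. Part (ii) below is the
boundedness criterion of \cite{Le,SS} when $\varPhi=\exp$. For
finite-dimensional $\hh$ the corollary overlaps with the work
\cite{CCG,DK,AA,DKL}, and we claim no priority in that case.

\begin{cor}
Suppose that $a_n>0$ for all $n$ and $a_n/a_{n-1}\to0$. Then $C_{A+b}$
is bounded on $\varPhi(\hh)$ if and only if either $\|A\|<1$, or
$\|A\|=1$ and $M(A,b)<\infty$.

Suppose in addition that $n^\gamma a_n/a_{n-1}$ stays between two
positive constants for some $\gamma>0$. Let $\|A\|=1$, and let $E$ be
the spectral measure of $I-AA^*$. Then
\begin{enumerate}
\item[(i)] for $\gamma<1$, $C_{A+b}$ is bounded if and only if $b=0$,
\item[(ii)] for $\gamma=1$, it is bounded if and only if $b$ is in the
range of $(I-AA^*)^{1/2}$,
\item[(iii)] for $1<\gamma<2$, it is bounded if and only if
$\|E([0,t])b\|^2=O(t^{2-\gamma})$ as $t\downarrow0$,
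\item[(iv)] for $\gamma\ge2$, it is bounded for every $b$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\|A\|<1$ and choose $\varepsilon>0$ with
$\|A\|+\varepsilon\|b\|<1$. There is $K$ such that
$\sqrt{a_n/a_k}\le K\varepsilon^{n-k}$ for $k\le n$. Hence
\begin{align*}
\varLambda_0^{1/2}\le\sum_n\sum_{k\le n}\sqrt{a_n/a_k}\,\|T_{n,k}\|
\le K\sum_n(\|A\|+\varepsilon\|b\|)^n<\infty .
\end{align*}
The first assertion now follows from \eqref{diag} and Theorem
\ref{normone}.

Under the additional assumption, $M(A,b)<\infty$ means that
$\rho_n=O(n^{\gamma-1})$. We have
$\rho_n=\int_{[0,1]}(t+\frac{1-t}n)^{-1}\is{E(dt)b}{b}$, which is within
a factor of $2$ of
\begin{align*}
\int_{[0,1]}\min\Big\{n,\frac1t\Big\}\is{E(dt)b}{b}
=\|b\|^2+\int_{1/n}^1\|E([0,t])b\|^2\,\frac{dt}{t^2}.
\end{align*}
This quantity lies between $\|b\|^2$ and $n\|b\|^2$, which gives (i) and
(iv). Monotone convergence gives (ii). In (iii), the right side shows
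sufficiency. The left side is at least $n\|E([0,1/n])b\|^2$, which shows
necessity.
\end{proof}

\end{document}
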